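# The vortex–soliton transition in a trapped Bose-Einstein condensate: critical curve and reversal of circulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the passage from a vortex to a dark soliton as a two-dimensional harmonic trap is elongated, for any repulsive interaction strength. For centered excitations we prove that this passage is a sharp transition on a single analytic curve in parameter space. Along the curve, the transverse oscillator length $l_y$ and the healing length $\xi$ satisfy $3<(l_y/\xi)^2<5+(\omega_x/\omega_y)^2$. For weak interactions $l_y/\xi\to2$, and the oscillation frequency has a cusp at the transition. Slow deformation cycles that stop short of the curve restore the vortex. Cycles that reach it can reverse the circulation or remove all angular momentum, however slow they are.

*Introduction.* Quantized vortices and dark solitons are the basic phase defects of a repulsive Bose-Einstein condensate. In an elongated trap they are linked by the solitonic vortex, which branches off the dark soliton when the latter becomes transversely unstable [1–3]. It has been observed in Bose and Fermi gases [4,5].

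Tsatsos, Edmonds and Parker [6] simulated this crossover with the two-dimensional Gross-Pitaevskii (GP) equation at three interaction strengths. They found soliton-like oscillation frequencies for $l_y/\xi\lesssim2$, or $R_y/\xi\lesssim5$ in terms of the transverse Thomas-Fermi radius. They also saw angular momentum lost in trap cycles that enter this regime, and expected such hysteresis to be absent for adiabatic deformation. The bifurcation in a harmonic trap has otherwise been studied numerically and in few-mode or Thomas-Fermi approximations [3,7]. A vortex can change sign in a static anisotropic trap, by a mechanism that strong interactions suppress [8].

Rigorous results concern a strip with no potential. Solitonic vortices were constructed there in Refs. [9,10], the width up to which the soliton is minimizing was found in Ref. [11], and moving branches were obtained in Ref. [12]. The last work names the harmonic trap as a more delicate extension. The adiabatic theorems for the GP equation in Refs. [13,14] follow ground states, which do not bifurcate.

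Here we treat the harmonic trap itself. We classify the lowest centered excitation for all parameters (Theorem 1) and locate the transition (Theorem 2). We then determine the outcome of slow cycles in the full GP dynamics (Theorem 3). None of these theorems assumes weak coupling or a Thomas-Fermi profile.

*Theoretical model.* We use the units $l_x$, $\omega_x^{-1}$ and $\hbar\omega_x$, and write $\lambda=\omega_y/\omega_x\ge1$. The GP equation is

$$i\partial_t\psi=(H_0+g|\psi|^2)\psi,\qquad H_0=-\tfrac12\nabla^2+\tfrac12(x^2+\lambda^2y^2),\tag{1}$$

with $\|\psi\|=1$ and $g>0$. The energy is $E(\psi)=\langle\psi,H_0\psi\rangle+\frac g2\int|\psi|^4$, and the angular momentum is $L_z=-i\langle\psi,(x\partial_y-y\partial_x)\psi\rangle$. We define $\xi=(2\mu)^{-1/2}$ using the exact chemical potential $\mu$, for which Ref. [6] used a Thomas-Fermi estimate. Then

$$(l_y/\xi)^2=R_y/\xi=2\mu/\lambda .$$

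Centered vortices and solitons are *odd*: $\psi(-\mathbf r)=-\psi(\mathbf r)$. Equation (1) preserves this property for any $\lambda(t)$. Odd functions split into two classes. Class $X$ is odd in $x$ and even in $y$, and class $Y$ is the reverse. "Positive" will mean positive in the quadrant $x,y>0$.

We use three standard facts.

1. For $H_0$ plus a bounded potential even in $x$ and $y$, the lowest eigenvalue in each parity class is simple. It is the only one with a positive eigenfunction. If it is positive, the maximum principle holds in that class.
2. For $\mu>(3+\lambda)/2$, the equation $H_0U+U^3=\mu U$ has a unique positive solution $U\in X$ (cf. Ref. [15]). It is smooth, decays rapidly, and lies below every positive supersolution.
3. For bounded $\lambda(t)$, Eq. (1) is globally well posed in the space $\Sigma$ of functions with finite $\langle H_0\rangle$ [16].

The dark soliton is $U/\sqrt g$, with $g=\|U\|^2$. Define

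$$L_-=H_0+U^2-\mu,\qquad L_+=L_-+2U^2 .$$

Since $L_+>0$ on $X$, the soliton depends analytically on $(\mu,\lambda)$, and $\partial_\mu g=2\langle U,L_+^{-1}U\rangle>0$. We can therefore use $(\mu,\lambda)$ or $(g,\lambda)$ as coordinates. The soliton minimizes $E$ in $X$, and $\mu=2E-\langle H_0\rangle$. Comparison with the linear mode gives

$$\mu\le\frac{3+\lambda}{2}+\frac{3g\sqrt\lambda}{8\pi}.\tag{2}$$

Let $\kappa$ denote the lowest eigenvalue of $L_-$ on $Y$. It is also analytic in the parameters.

*Stationary states for various aspect ratios.* The sign of $\kappa$ decides the nature of the excitation for all parameters.

**Theorem 1.** For every $g>0$ and $\lambda\ge1$, the odd state $\psi_*$ of least energy is unique up to a constant phase and complex conjugation. If $\kappa\ge0$, it is the dark soliton. If $\kappa<0$, it has exactly one zero, a singly quantized vortex at the origin.

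*Proof.* First minimize $E$ over $\psi_*=u+iv$ with real $u\in X$ and $v\in Y$. A minimizer exists by compactness, and we may take $u,v\ge0$ in the quadrant. Set $n=u^2+v^2$ and $L=H_0+gn-\mu$, where $\mu$ is the Lagrange multiplier. Then $Lu=Lv=0$, and every normalized $\psi$ satisfies

$$E(\psi)-E(\psi_*)=\langle\psi,L\psi\rangle+\frac g2\int(|\psi|^2-n)^2.\tag{3}$$

This is the familiar convexity in the density. Related dichotomies appear in Refs. [11,17].

If $u\ne0$, it is a positive zero mode, so $L\ge0$ on $X$. If $u=0$, insert $\psi=\delta\phi+i\sqrt{1-\delta^2}\,v$ into Eq. (3), with real normalized $\phi\in X$. Minimality as $\delta\to0$ again gives $L\ge0$ on $X$. The same reasoning applies to $Y$. Hence $\psi_*$ minimizes $E$ among all odd functions.

By Eq. (3), any other minimizer has density $n$ and lies in the odd kernel of $L$. It therefore has the form $c_1e_1+c_2e_2$, where $e_1,e_2$ are the lowest normalized eigenfunctions in $X,Y$. The functions $e_1^2$, $e_2^2$ and $e_1e_2$ are linearly independent. The density thus fixes $|c_1|$ and $|c_2|$ and forces $\operatorname{Re}\bar c_1c_2=0$. This proves uniqueness.

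Suppose $u=0$. At each pair of points $(x,y)$, $(y,x)$ in the quadrant, move the larger value of $v$ to the side $x>y$, where the potential is no higher. This polarization [18] preserves the norm and the kinetic and interaction energies. The new function vanishes on the $y$ axis, so it extends to a minimizer in $X$ with a different density. This contradicts uniqueness, so $u\ne0$.

If $v=0$, then $\psi_*$ is the soliton and $L\ge0$ gives $\kappa\ge0$. Conversely, if $\kappa\ge0$, Eq. (3) written about the soliton shows that it is the minimizer. For $\kappa<0$ both components are therefore positive. Then $u$ vanishes only at $x=0$ and $v$ only at $y=0$, which gives a single zero of winding number one. ∎

At $\lambda=1$, uniqueness implies that rotations change $\psi_*$ only by a phase. It is then an angular momentum eigenstate, and we choose $L_z=1$.

**Theorem 2.** The set $\kappa=0$ is a single analytic curve. It meets each line $\mu=\frac23\lambda+d$ with $d>\frac43$ exactly once, and meets none with $d\le\frac43$. On this curve,

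$$3<\left(\frac{l_y}{\xi}\right)^2<5+\frac1{\lambda^2}.\tag{4}$$

We have $\kappa>0$ below this window and $\kappa<0$ above it.

*Proof.* In this proof we rescale to $\omega_y=1$ and $\omega_x=\omega=1/\lambda$. The window becomes $\frac32<\mu<\frac12(5+\omega^2)$. Differentiating the soliton equation gives

$$\begin{gathered}(L_++\omega)(U_x+\omega xU)=2\omega xU^3,\\ (L_++1)(U_y+yU)=2yU^3,\qquad L_+U_y=-yU.\end{gathered}\tag{5}$$

*Lower bound.* The function $U_x+\omega xU$ is positive on $x=0$. By the maximum principle in $x>0$, it is nonnegative everywhere. Pairing the first identity in Eq. (5) with the ground state of $L_+$ shows that $L_+>-\omega$ on all functions. Now $L_-=\frac13L_++\frac23(H_0-\mu)$, and $H_0\ge(3+\omega)/2$ on $Y$. Hence $\kappa>1-\frac23\mu$.

*Upper bound.* Let $\mu\ge\frac52$, and put $\beta=1/(2\mu)\le\frac15$ and $m=\mu-\beta/2\ge2.4$. The function $\bar U=\sqrt m\,e^{-\beta y^2/2}\tanh(\sqrt m\,x)$ satisfies

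$$\frac{(H_0-\mu)\bar U+\bar U^3}{\bar U}\ge me^{-\beta y^2}+\frac\beta2+\frac{1-\beta^2}{2}y^2-\mu\ge0,$$

where the last step uses $e^{-t}\ge1-t$. Thus $U^2\le\bar U^2$.

Take the trial function $y\,e^{-y^2/2}\operatorname{sech}^{4/5}(\sqrt m\,x)$. For this function,

$$\langle\tanh^2(\sqrt m\,x)\rangle=\frac5{13},\qquad m\langle x^2\rangle=\frac12\sum_{j\ge0}\left(j+\tfrac45\right)^{-2}<1.16 .$$

The variational principle gives

$$\kappa\le\frac32-\mu+\frac{5m}{13}\left[\frac8{25}+(1+\beta)^{-3/2}\right]+\frac{0.58\,\omega^2}{m}.$$

Convexity gives $(1+\beta)^{-1/2}\le1-3\beta/7$ on $[0,\frac15]$. Since $m=\mu(1-\beta^2)$, the bracket multiplied by $m$ is less than $1.32\mu-0.7$. Therefore

$$\kappa<-\tfrac{32}{65}\left(\mu-\tfrac52\right)+0.242\,\omega^2,$$

which is negative for $\mu\ge\frac12(5+\omega^2)$.

*Direction of crossing.* Suppose $\kappa=0$. Let $\phi$ be its normalized eigenfunction, and let $\langle\cdot\rangle$ denote averages with weight $\phi^2$. Vary the parameters in the direction $\delta\omega_y=\frac34$, $\delta\mu=\frac12$ at fixed $\omega_x$. With $f=\frac34y^2-\frac12$,

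$$\delta U=-L_+^{-1}(fU),\qquad \delta\kappa=\langle f+2U\,\delta U\rangle .$$

We will show that $\delta\kappa>0$.

Put $b=-U_y/U$ and $A=-\frac12\nabla^2-\nabla\ln U\cdot\nabla$, so that $L_+(Uh)=U(A+2U^2)h$. Equation (5) and the maximum principle give $0\le b\le y$ in the quadrant, and $(A+2U^2)b=y$. Also $Ay=b$. For $h=yb-\frac12b^2$, the product rule yields

$$(A+2U^2)h=y^2-yb+b^2+U^2b^2+\tfrac12|\nabla b|^2-b_y\ \ge\ f.$$

Since $Uh\in\Sigma\cap X$, the maximum principle gives $-\delta U\le Uh$ in the quadrant.

Next use $2h\le yb+y^2/4$ and the virial identity

$$T:=\int\phi_y^2=\langle y^2\rangle-2\langle U^2yb\rangle .$$

These give

$$\delta\kappa\ge\tfrac14\langle y^2\rangle+\tfrac12T-\tfrac12-\tfrac14\langle U^2y^2\rangle.\tag{6}$$

To bound the last term, note that $\langle y\phi,L_-y\phi\rangle=\frac12$ and that the $x$ part of $H_0$ is at least $\omega/2$. Hence

$$\langle U^2y^2\rangle\le\tfrac12+\left(\mu-\tfrac\omega2\right)\langle y^2\rangle-\tfrac12\int(y^2\phi_y^2+y^4\phi^2).$$

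Expanding $\int[y\phi_y+(y^2-1)\phi]^2\ge0$ shows that the last integral is at least $5\langle y^2\rangle-2$. The upper bound already proved gives $\mu-\omega/2<\frac52$, so $\langle U^2y^2\rangle\le\frac32$.

Finally, $\phi$ is odd in $y$, so it obeys the uncertainty relation $T\langle y^2\rangle\ge\frac94$. Equation (6) becomes

$$\delta\kappa\ge\frac{3}{2\sqrt2}-\frac78>0.$$

*Counting zeros.* Return to the original units. We have shown that, on each line $\mu=\frac23\lambda+d$, $\kappa$ has positive slope in $\lambda$ at every zero. It is positive for large $\lambda$ by the lower bound.

For $d>\frac43$ the line starts at $\lambda=1$. There the trial function $\tilde U(x,y)=U(y,x)$ gives $\langle\tilde U,L_-\tilde U\rangle=\int U^2\tilde U^2-\int U^4<0$. So the line contains exactly one zero, which is analytic in $d$ by the implicit function theorem.

For $d<\frac43$ the line starts at $g=0$ with $\kappa=\lambda-1>0$, so it contains no zero. A zero at $d=\frac43$ would persist for smaller $d$, and is therefore also excluded. ∎

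For $\lambda\ge8$, Eq. (4) gives $1.73<l_y/\xi<2.24$. The transition thus stays near the empirical value of Ref. [6] for arbitrarily strong interactions.

*Oscillation frequency.* For small $g$, first-order perturbation theory gives $\kappa=\lambda-1-g\sqrt\lambda/4\pi+O(g^2)$, and Eq. (2) is an equality to the same order. This recovers the two-mode threshold (cf. Ref. [7]). In the present variables it reads

$$l_y/\xi=2+O(g^2).$$

In this limit we can also follow the small-amplitude oscillation frequency $\omega_V$ through the transition. Let $g\to0$ at fixed $z=4\pi(\lambda-1)/g$, and let $\varphi_{jk}$ be the oscillator eigenfunctions. Minimizing $E$ at first order gives

$$\psi_*\to\sqrt{1-p}\,\varphi_{10}+i\sqrt p\,\varphi_{01},\qquad p=\max\{0,(1-z)/2\}.$$

Four Bogoliubov modes have frequency $1$ at $g=0$: the particle states $\varphi_{20},\varphi_{02},\varphi_{11}$ and the hole state $\varphi_{00}$. Degenerate perturbation theory gives their frequencies as $1+(g/2\pi)\Omega+o(g)$, where $\Omega$ is an eigenvalue of

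$$\begin{pmatrix}\frac18&-\frac18&0&a\\ -\frac18&z+p-\frac38&0&-a\\ 0&0&\frac{z+p}2&ia_p\\ -a&a&ia_p&-\frac{1+2p}4\end{pmatrix},\qquad a=\frac1{4\sqrt2},\quad a_p=\frac{\sqrt{p(1-p)}}2 .$$

The center-of-mass modes account for $\Omega=0$ and $\Omega=z/2$. The traces of the matrix and of its square show that the other two eigenvalues solve

$$\Omega^2-\tfrac12\zeta\Omega-\tfrac1{16}\max(1,\zeta)=0,\qquad \zeta=\max(z,2z-1).$$

The negative root is simple for all $z$ and continues the precession mode of the round trap [19]. Hence

$$\frac{\omega_V}{\omega_x}=1-\frac{g}{8\pi}\left[\sqrt{\zeta^2+\max(1,\zeta)}-\zeta\right]+o(g).\tag{7}$$

The bracket falls from $1$ at $z=0$ to $\sqrt2-1$ at the transition $z=1$, and then rises toward $\frac12$. At weak coupling the frequency therefore overshoots its one-dimensional value, with a cusp at the transition.

*Evolution under trap deformation.* We adopt the protocol of Ref. [6], starting from the centered vortex $\psi_*$ at $\lambda=1$. The trap ratio rises linearly to $\varepsilon$ in a time $t_{\rm ramp}$, stays there for $t_{\rm hold}$, and returns linearly to $1$ in a time $t'_{\rm ramp}$.

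Let $\lambda_c(g)>1$ be the first zero of $\kappa$ at fixed $g$. It exists by Eq. (2) and Theorem 2. Call $g$ *regular* if $\partial_\lambda\kappa>0$ there. All small $g$ are regular, and so are all but countably many others. Indeed, $g$ is a nonconstant analytic function along the critical curve, and regularity can fail only at its critical values.

**Theorem 3.** The final angular momentum behaves as follows.

*(a) Below the transition.* Let $\varepsilon<\lambda_c$. For slow ramps,
$$|L_z-1|\le C\left[t_{\rm ramp}^{-2}+(t'_{\rm ramp})^{-2}\right],$$
where $C$ depends only on $g$ and $\varepsilon$.

*(b) At the transition.* Let $g$ be regular, $\varepsilon=\lambda_c$ and $t'_{\rm ramp}=t_{\rm ramp}$. Fix any $\ell\in(-1,1)$. For every sufficiently large $t_{\rm ramp}$, some $t_{\rm hold}=O(t_{\rm ramp}^{1/3})$ gives $L_z=\ell$ exactly. Hold times of the same order can instead bring the final state within any prescribed distance of the antivortex $\bar\psi_*$, up to a phase.

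*(c) In the soliton regime.* Let $g$ be arbitrary and $\varepsilon\ge\lambda_c$, with $\kappa\ge0$ on $[\lambda_c,\varepsilon]$. For each fixed $t'_{\rm ramp}$, however large, $L_z\to0$ as $t_{\rm ramp}\to\infty$, uniformly in $t_{\rm hold}$.

The proof is in the appendix. The mechanism in (b) is that the vortex and antivortex merge at $\lambda_c$. The ramp leaves a small oscillation between them, of amplitude $t_{\rm ramp}^{-1/3}$. The phase of this oscillation at the end of the hold selects the state that emerges.

*Conclusions.* For centered excitations, the crossover found numerically in Ref. [6] is a sharp transition on one analytic curve, confined to the window (4) at every interaction strength. The same curve limits adiabatic reversibility. Once a cycle reaches it, slowness no longer makes $L_z$ a function of the trap ratio. Squeezing the trap, with no rotation, can then reverse the circulation even in a strongly interacting condensate.

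Several questions remain. We have treated off-center motion only at small amplitude and weak coupling, in Eq. (7). The constants in Eq. (4) are not claimed to be optimal. We have also not excluded that a line of constant $g$ meets the critical curve more than once inside the window, which is why (c) carries its hypothesis on $\kappa$.

*Appendix.* We prove Theorem 3. Slow passage through a pitchfork is known to lead to the second Painlevé equation in finite-dimensional models [20,21]. Reductions near a pitchfork of the GP equation have been justified for static potentials [22,23]. Here we control the whole time-dependent cycle by correcting the energy.

**The instantaneous state.** Use $L,n,e_1,e_2$ from the proof of Theorem 1, so that

$$n=(1-p)e_1^2+pe_2^2,\qquad Le_1=0,\qquad Le_2=ke_2 .$$

For the soliton, $p=0$ and $k=\kappa$. For the vortex, $0<p<1$ and $k=0$.

On real pairs in $X\times Y$, the vortex Hessian is

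$$\langle\delta u,L\delta u\rangle+\langle\delta v,L\delta v\rangle+2g\int(u\,\delta u+v\,\delta v)^2 .$$

It is positive definite, because $u^2$ and $v^2$ are linearly independent. The implicit function theorem therefore makes all these quantities smooth on $[1,\lambda_c)$.

Let $\Pi$ project odd functions orthogonally to $e_1,e_2$. On its range, $L$ is strictly positive. On functions even under $\mathbf r\to-\mathbf r$, define

$$S=g^{-1}+2e_1L^{-1}\Pi e_1\ \ge\ g^{-1}.$$

Near $(\lambda,p)=(\lambda_c,0)$, the implicit function theorem determines $e_1,e_2,\mu,k$ as analytic functions of $(\lambda,p)$. Differentiating at this point gives $S(g\,\partial_pn)=e_2^2-e_1^2$, and so

$$\alpha:=\partial_pk=\langle e_2^2-e_1^2,\,S^{-1}(e_2^2-e_1^2)\rangle>0.$$

Solving $k=0$ for $p>0$ yields the minimizer, by Eq. (3). For regular $g$, the vortex data are thus smooth up to $\lambda_c$, with

$$p=p_1s+O(s^2),\qquad s=\lambda_c-\lambda,\quad p_1>0.$$

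**The excess energy.** The energy stays bounded during a cycle, since $|dE/d\lambda|\le2E/\lambda$. Write

$$\psi=c_1e_1+c_2e_2+w,\quad w=\Pi\psi,\quad \bar c_1c_2=P+iQ,\quad \rho=g(|\psi|^2-n).$$

By Eq. (3), the excess energy is

$$\Delta=k|c_2|^2+\langle w,Lw\rangle+\|\rho\|^2/2g .$$

Hence $\|w\|_\Sigma$ and $\|\rho\|$ are $O(\sqrt\Delta)$. In $L^2$,

$$\rho/g=(|c_2|^2-p)(e_2^2-e_1^2)+2Pe_1e_2+2\operatorname{Re}[(\bar c_1e_1+\bar c_2e_2)w]+O(\Delta).\tag{A1}$$

It follows that $P$, $|c_2|^2-p$ and $Q^2-p(1-p)$ are also $O(\sqrt\Delta)$. The sign of $Q$ distinguishes the vortex from the antivortex.

A prime will denote $\partial_\lambda$ at fixed $\psi$. A dot will denote the derivative along $i\dot\psi=(L+\rho)\psi$ at fixed $\lambda$. On a ramp of rate $\eta=d\lambda/dt$, any phase-invariant quantity $B$ obeys

$$\frac{d}{d\lambda}(\Delta-\eta B)=\Delta'-\dot B-\eta B'.\tag{A2}$$

During the hold, $\Delta$ is constant.

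Following Kato's adiabatic construction [24], set $F=2\operatorname{Im}\sum_j\bar c_jc_j'$. Parity and normalization give $c_j'=\langle e_j',w\rangle$. Since the $e_j$ are real, both $F$ and $F'$ are $O(\sqrt\Delta)$. Differentiating the eigenvalue equations and Eq. (3) gives

$$\dot F=2\operatorname{Re}\sum_j\bar c_j\left[\langle L'e_j,w\rangle-\langle e_j',\rho\psi\rangle\right]+O(\Delta),$$

$$\Delta'=k'|c_2|^2+2\operatorname{Re}\sum_j\bar c_j\langle L'e_j,w\rangle-\int n'\rho+O(\Delta).$$

Define $R=\int\rho(e_2^2-e_1^2)$ and $J=\int\rho\,e_1e_2$. The bounds following Eq. (A1) give

$$2\operatorname{Re}\sum_j\bar c_j\langle e_j',\rho\psi\rangle=\int n'\rho-p'R+O(\Delta).$$

Therefore

$$\Delta'=\dot F+k'|c_2|^2-p'R+O(\Delta).\tag{A3}$$

On the vortex side we also have $\Delta'=O(\sqrt\Delta)$, and $i\dot c_j=\langle e_j,\rho\psi\rangle$ gives

$$\dot P=QR+O(\Delta),\qquad \dot Q=-(|c_1|^2-|c_2|^2)J+O(\Delta).\tag{A4}$$

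**Proof of (a).** On a compact subinterval of $[1,\lambda_c)$, $Q$ keeps its sign while $\Delta$ is small. Let $Q_0=\pm\sqrt{p(1-p)}$ with that sign, and take $B=F-p'P/Q_0$. Then $B$ and $B'$ are $O(\sqrt\Delta)$, and the right side of Eq. (A2) is $O(\Delta+\eta^2)$. Gronwall's inequality gives, on either ramp,

$$\Delta\le C(\Delta_{\rm initial}+\eta^2).\tag{A5}$$

At $\lambda=1$, the state is then within $O(\sqrt\Delta)$ of an angular momentum eigenstate in $\Sigma$. Hence $L_z=\operatorname{sgn}Q+O(\Delta)$, which proves (a).

**Proof of (b).** Put $\sigma=|\eta|^{1/3}$. We divide the motion at $s=K\sigma^2$, where $K$ is a large constant.

*Step 1: the region $K\sigma^2\le s\le s_0$.* Assume for now that $\Delta\le\delta s^2$, where $\delta$ and $s_0$ are small constants. The estimates below will preserve this assumption.

Let $\mathcal L=L+2ge_1^2$, which is positive on $Y$. Define

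$$M=\langle e_2,\mathcal L^{-1}e_2\rangle,\qquad \chi=\mathcal L^{-1}e_2/M,\qquad \tilde Q=\operatorname{Im}(\bar c_1\langle\chi,\psi\rangle).$$

Then $\tilde Q=Q+O(\sqrt\Delta)$ and $\tilde Q'=O(\sqrt s)$.

At a given instant, choose the phase so that $c_1>0$, and let $r$ be the $Y$ component of $\operatorname{Re}\psi$. The part of $\rho$ that is odd in $y$ equals $2ge_1r+O(\sqrt{s\Delta})$. Consequently,

$$\dot{\tilde Q}=-\langle\chi,\mathcal Lr\rangle+O(\sqrt{s\Delta})=-P/M+O(\sqrt{s\Delta}).$$

The Cauchy-Schwarz inequality and the formula for $\Delta$ give

$$P^2/M\le\langle r,\mathcal Lr\rangle\le[1+O(\sqrt s)]\Delta .$$

Now take $B=F-p'P/\tilde Q$. Both $B$ and $B'$ are $O(\sqrt{\Delta/s})$, so $|\eta B|\le\Delta/10+C\eta^2/s$. Equations (A2)–(A4) yield

$$\frac{d}{ds}(\Delta-\eta B)=\frac{|p'|P^2}{M\tilde Q^2}+O\!\left(\frac{\Delta+\eta^2}{\sqrt s}\right).\tag{A6}$$

For small $\delta$ and $s_0$, the first term on the right lies between $0$ and $1.1\,\Delta/s$.

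On the way in, $s$ decreases, so this term has a favorable sign. Since $\Delta(s_0)=O(\eta^2)$ by Eq. (A5),

$$\Delta(s)\le C\frac{\eta^2}{s}+C\int_s^{s_0}\frac{\Delta(s')}{\sqrt{s'}}\,ds' .$$

Gronwall's inequality gives $\Delta\le C\eta^2/s\le CK^{-3}s^2$. This preserves the assumption when $K$ is large. At $s=K\sigma^2$ we obtain $\Delta\le C\sigma^4/K$, with $C$ independent of $K$.

On the way out, set $D=\Delta-\eta B+C_1\eta^2/s$. For large $C_1$ we have $D\ge0.9\Delta$, and Eq. (A6) gives $dD/ds\le4D/(3s)$. Suppose that $\Delta\le2C\sigma^4/K$ at $s=K\sigma^2$. Then $D/s^2$ decreases, which preserves the assumption, and $\Delta(s_0)=O(\sigma^{4/3})$. By Eq. (A5), the final state tends to the vortex or the antivortex as $\sigma\to0$, according to the sign of $Q$ at $s=K\sigma^2$.

*Step 2: the region $s\le K\sigma^2$, including the hold.* Let $\tau=\sigma t$, measured from the start of the hold, and fix $\tau_h=\sigma t_{\rm hold}$. Then

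$$p/\sigma^2\to\hat p(\tau)=p_1\operatorname{dist}(\tau,[0,\tau_h]).$$

Since $\Delta'=O(\sqrt\Delta)$, we have $\Delta=O(\sigma^4)$ for $-K\le\tau\le\tau_h+K$.

By Eq. (A4), $Q/\sigma$ and $P/\sigma^2$ are bounded and uniformly Lipschitz in $\tau$. Any sequence $\sigma\to0$ therefore has a subsequence along which they converge uniformly, to $q$ and $\hat P$. We may also assume that $\rho/\sigma^2$ and $\bar c_1w/\sigma^2$ converge weakly, to $\hat\rho$ and $\hat w$.

Projecting the GP equation gives, in the dual of $\Sigma$,

$$i\sigma\,\partial_\tau(\bar c_1w)=L\bar c_1w+\Pi(\rho e_1)+O(\sigma^3).$$

After division by $\sigma^2$, the left side tends to zero as a distribution. Thus $\hat w=-L^{-1}\Pi(\hat\rho e_1)$, and Eq. (A1) becomes

$$S\hat\rho=(q^2-\hat p)(e_2^2-e_1^2)+2\hat Pe_1e_2 .$$

The operator $S$ preserves parity in $y$. Hence, weakly,

$$R/\sigma^2\to\alpha(q^2-\hat p),\qquad J/\sigma^2\to\gamma\hat P,\qquad \gamma=2\langle e_1e_2,S^{-1}(e_1e_2)\rangle>0 .$$

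Passing to the limit in Eq. (A4) gives

$$\frac{d^2q}{d\tau^2}=\alpha\gamma\,[\hat p(\tau)-q^2]\,q,\qquad q(-K)>0.\tag{A7}$$

On each ramp this is a rescaled second Painlevé equation.

*Step 3: choice of the hold time.* The solution $q$ is not identically zero, and on $[-K,0]$ it does not depend on $\tau_h$. During the hold it moves periodically in a quartic well. We may therefore choose $\tau_h$ so that either $q$ or $dq/d\tau$ vanishes at $\tau_h/2$.

Equation (A7) is symmetric about that time. In the first case $q$ is odd about it, so $q(\tau_h+K)=-q(-K)$. In the second case it is even, so $q(\tau_h+K)=q(-K)$.

In both cases $q^2$ is even about $\tau_h/2$. By Eqs. (A2) and (A3) with $B=F$, the net change of $\Delta/\sigma^4$ over this region tends to

$$-\alpha\int_{-K}^{\tau_h+K}(q^2-\hat p)\,\frac{d\hat p}{d\tau}\,d\tau=0 .$$

The outgoing estimate of Step 1 therefore applies. The first choice of hold time produces the antivortex, with $L_z\to-1$. The second produces the vortex, with $L_z\to1$. The final $L_z$ is continuous in $t_{\rm hold}$, so it equals $\ell$ at some intermediate hold time.

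Every sequence $\sigma\to0$ has a subsequence for which this holds with bounded $\sigma t_{\rm hold}$. It therefore holds for all sufficiently small $\sigma$ with a uniform bound, which proves (b).

**Proof of (c).** On the first ramp, the functions $\Delta(\lambda)$ are uniformly Lipschitz. Let $\Delta_0$ be any uniform limit as $\eta\to0$. By Eq. (A5) and continuity, $\Delta_0=0$ on $[1,\lambda_c]$.

Beyond $\lambda_c$ we have $p=0$, so $|c_2|^2\le\min(C\sqrt\Delta,\Delta/\kappa)$. Equations (A2) and (A3) with $B=F$ then give, almost everywhere,

$$\frac{d\Delta_0}{d\lambda}\le\max(\kappa',0)\,\min\!\left(C\sqrt{\Delta_0},\frac{\Delta_0}{\kappa}\right)+C\Delta_0.\tag{A8}$$

Suppose that the maximal interval $[1,\lambda_1]$ on which $\Delta_0$ vanishes has $\lambda_1<\varepsilon$. If $\kappa(\lambda_1)>0$, Gronwall's inequality extends the interval, a contradiction.

If $\kappa(\lambda_1)=0$, analyticity gives $\kappa>0$ and $\kappa'>0$ just to the right of $\lambda_1$. The first bound in Eq. (A8) implies $\Delta_0\le C\kappa^2$ there, so $\Delta_0/\kappa\to0$ at $\lambda_1$. The second bound shows that $e^{-C\lambda}\Delta_0/\kappa$ cannot increase. Hence $\Delta_0$ vanishes beyond $\lambda_1$, again a contradiction.

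Thus $\Delta\to0$ at $\lambda=\varepsilon$. Since $\Delta$ is conserved during the hold, the state at its end tends to the soliton in $\Sigma$, up to a phase and uniformly in $t_{\rm hold}$. The solution that starts from the soliton stays in class $X$ during the return ramp, and has $L_z=0$ by parity. Continuous dependence on the initial state over the fixed time $t'_{\rm ramp}$ proves (c). ∎

---

[1] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

[2] S. Komineas and N. Papanicolaou, Phys. Rev. A **68**, 043617 (2003).

[3] A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014).

[4] S. Donadello *et al.*, Phys. Rev. Lett. **113**, 065302 (2014).

[5] M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014).

[6] M. C. Tsatsos, M. J. Edmonds and N. G. Parker, arXiv:1603.05747.

[7] J. Stockhofe, P. G. Kevrekidis and P. Schmelcher, arXiv:1203.4762.

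[8] J. J. García-Ripoll, G. Molina-Terriza, V. M. Pérez-García and L. Torner, Phys. Rev. Lett. **87**, 140403 (2001).

[9] A. Aftalion and E. Sandier, Nonlinear Anal. **228**, 113184 (2023).

[10] A. Aftalion, P. Gravejat and E. Sandier, arXiv:2411.16482.

[11] A. Aftalion and L. Nguyen, arXiv:2512.01506.

[12] P. Gravejat and S. Parmeshwar, arXiv:2612.07776.

[13] Z. Gang and P. Grech, arXiv:1508.02351.

[14] S. Bachmann and S. Schraven, arXiv:2611.02231.

[15] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[16] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[17] R. Ignat and L. Nguyen, Ann. Inst. H. Poincaré C **41**, 663 (2024).

[18] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).

[19] M. Linn and A. L. Fetter, Phys. Rev. A **60**, 4910 (1999).

[20] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979).

[21] A. P. Itin and P. Törmä, Phys. Rev. A **79**, 055602 (2009).

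[22] J. L. Marzuola and M. I. Weinstein, arXiv:0912.1706.

[23] D. E. Pelinovsky and T. V. Phan, arXiv:1101.5402.

[24] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
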